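\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Existentially closed II$_1$-factors and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every separable II$_1$-factor embeds into a separable existentially closed II$_1$-factor which is not a group von Neumann algebra, answering a question of Chifan, Drimbe and Ioana. In the other direction, no crossed product by a group containing $\F_2$ is existentially closed. The first result rests on Schmidt rank, which also gives unique prime factorization for tensor products of ultraproduct factors.
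\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Fix a free ultrafilter $\omega$ on $\mathbb N$ and write $M^\omega$ for the ultrapower of a II$_1$-factor $M$. A separable $M$ is \emph{existentially closed} if every separable von Neumann algebra containing it embeds into $M^\omega$ by a map which is the diagonal embedding on $M$.\footnote{All von Neumann algebras in this paper come with a faithful normal tracial state $\tau$. Inclusions and embeddings are unital and preserve the trace, and separability refers to the norm $\|x\|_2=\tau(x^*x)^{1/2}$.} Every separable algebra lies in such a factor \cite{FGHS}, yet it is hard to point to one. The hyperfinite factor $R$ was the obvious candidate until Connes' embedding problem was settled in the negative \cite{JNVWY}. Group factors are the next place to look, and this leads to two questions, which go back to Chifan, Drimbe and Ioana \cite{CDI} and form Problem 14 on Kunnawalkam Elayavalli's list \cite{KE}. Is there an existentially closed factor which is not a group von Neumann algebra? Is there one which is?

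We answer the first question affirmatively. Factors which do not come from groups were first found by Connes \cite{Co1}, and deformation/rigidity theory has supplied many more (see \cite{Io,Bo}, for instance). Those arguments need detailed knowledge of the factor. An existentially closed factor, however, is obtained by adjoining approximate solutions to all consistent systems of equations, and one has very little control over the outcome. We therefore use an obstruction which is created by adjoining elements.

A group factor $L(G)$ has the comultiplication $u_g\mapsto u_g\otimes u_g$, the basic tool of \cite{IPV}. It places a subalgebra in a tensor product in the following position. (The symbol $\prec$ stands for Popa's intertwining relation, recalled in Section 2.)

\begin{definition}
A von Neumann subalgebra $N\subset P\ot Q$ is \emph{spread} if $N\not\prec P\otimes1$ and $N\not\prec 1\otimes Q$.
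\end{definition}

A spread algebra contains elements of arbitrarily large Schmidt rank. On the other hand, up to a small error, conjugation by a fixed unitary multiplies Schmidt rank by at most a constant. We play these two facts against each other using very simple sequences.

\begin{definition}
A \emph{Rademacher sequence} is a sequence $(X_n)_{n\geq1}$ of commuting self-adjoint unitaries such that every nonempty product of distinct terms has trace zero. A unitary $z$ \emph{shifts} a sequence $(Y_n)$ if $zY_nz^*=Y_{n+1}$ for all $n$.
\end{definition}

In Section 2 we show that a spread algebra contains a Rademacher sequence which cannot be shifted in the tensor product, although a shift can always be adjoined to the algebra itself. Adjoining it rules out one potential comultiplication. Property (T) then reduces the potential comultiplications to a countable list, in the spirit of the separability arguments of Connes \cite{Co2} and Ozawa \cite{Oz}.

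In Section 3 we take up the second question, and show that the answer is negative for groups containing the free group $\F_2$. The closest earlier result is that of Ioana and Tan \cite{IT}, by which every bimodule over an existentially closed factor is weakly contained in the trivial one. In effect we exhibit a bimodule for which this fails. We do not settle the second question for nonamenable groups without free subgroups.

Section 4 concerns \emph{ultraproduct factors}, that is, II$_1$-factors $\prod_\omega M_i$ where the $M_i$ are II$_1$-factors or matrix algebras. Arguments of Popa \cite{Po1} show that they are prime, i.e., not tensor products of two II$_1$-factors. Problem 49 of \cite{KE} asks whether a tensor product of ultrapowers remembers its factors. It does, up to the amplifications which are unavoidable in such statements (cf.\ \cite{OP}). A known splitting lemma, which we need for nonseparable algebras, is proved in the appendix. Embeddings of ultraproducts into group von Neumann algebras are the subject of the recent preprint \cite{Ma}, and we claim nothing new about those.

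To state the results, write $A\rtimes_cG$ for the crossed product of a tracial algebra $A$ by a trace-preserving action of a discrete group $G$, twisted by a scalar $2$-cocycle $c$. This notation covers group von Neumann algebras, their twisted versions, and group measure space algebras.

\begin{theorem}\label{main}
Every separable II$_1$-factor embeds into a separable existentially closed II$_1$-factor which is not isomorphic to any $A\rtimes_cG$ with $A$ amenable. In particular, the latter factor is not a group von Neumann algebra.

If $G$ contains $\F_2$, then $A\rtimes_cG$ is not existentially closed, whatever $A$ may be.

A finite tensor product of ultraproduct factors has only one factorization into prime II$_1$-factors, up to isomorphism, order and amplification.
\end{theorem}

\section{Constructing the factor}

Let $D=P\ot Q$. We identify $\xi\in L^2(D)$ isometrically with a Hilbert--Schmidt operator $T_\xi\colon L^2(Q)\to L^2(P)$, by setting $T_{a\otimes b}(x)=\tau(bx)a$. The \emph{Schmidt rank} of $\xi$ is the rank of $T_\xi$, and we put
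$$
d_k(\xi)=\inf\{\|\xi-\zeta\|_2:\ \zeta\text{ has Schmidt rank at most }k\}.
$$
Each $d_k$ is $1$-Lipschitz, and $d_k(\xi)$ decreases to $0$ as $k\to\infty$. The infimum is attained by truncating the singular value decomposition of $T_\xi$. In particular, $d_k(\xi)$ does not change when $P$ and $Q$ are enlarged. The truncation has trace-class norm at most $\sqrt k\|\xi\|_2$, so for unit vectors $\xi,\eta$ we have
\begin{equation}\label{eq:lower}
d_k(\xi)\geq|\langle\xi,\eta\rangle|-\sqrt k\,\|T_\eta\|,
\end{equation}
where $\|T_\eta\|$ is the operator norm. Note also that $\|T_{x^*}\|=\|T_x\|$ for $x\in D$.

\begin{lemma}\label{lem:conj}
Given a unitary $z\in D$ and $\varepsilon>0$, there is an integer $m$ such that
$$
d_{mk}(zxz^*)\leq d_k(x)+\varepsilon
$$
for all $k$ and all contractions $x\in D$.
\end{lemma}

\begin{proof}
Kaplansky's density theorem gives a contraction $z_0$, which is a sum of finitely many elementary tensors, say $r$ of them, with $\|z-z_0\|_2\leq\varepsilon/2$. Then $\|zxz^*-z_0xz_0^*\|_2\leq\varepsilon$. The map $\zeta\mapsto z_0\zeta z_0^*$ is a contraction on $L^2(D)$ and multiplies Schmidt rank by at most $r^2$. Take $m=r^2$.
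\end{proof}

Let us recall Popa's intertwining theorem (\cite[Theorem 2.1 and Corollary 2.3]{Po2}; see also \cite[Theorem F.12]{BO}). For subalgebras $N,P$ of a tracial algebra $D$, the following conditions are equivalent, and one writes $N\prec P$ when they hold.
\begin{enumerate}
\item There are nonzero projections $e\in N$ and $f\in P$, a unital normal $*$-homomorphism $\psi\colon eNe\to fPf$, and a nonzero partial isometry $v\in eDf$ such that $xv=v\psi(x)$ for all $x\in eNe$.
\item There is no net of unitaries $w_i\in N$ with $\|E_P(xw_iy)\|_2\to0$ for all $x,y\in D$.
\end{enumerate}
Since we use nets, no separability is required.

\begin{lemma}\label{lem:spread}
A subalgebra $N\subset P\ot Q$ is spread if and only if there is a net of unitaries $w_i\in N$ such that $T_{w_i}\to0$ and $T_{w_i}^*\to0$ strongly. In this case $N$ is diffuse, and $C'\cap N$ is spread for every finite-dimensional abelian subalgebra $C\subset N$.
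\end{lemma}

\begin{proof}
Consider $N\otimes1$ and the diagonal algebra $P\oplus Q$ inside $D\otimes M_2(\C)$. Taking a nonzero matrix entry of the partial isometry in (1), and then its polar part, we see that $N\otimes1\prec P\oplus Q$ implies $N\prec P$ or $N\prec Q$. Thus $N$ is spread if and only if a single net of unitaries satisfies both $\|E_P(xw_iy)\|_2\to0$ and $\|E_Q(xw_iy)\|_2\to0$ for all $x,y$. It suffices to test this on elementary tensors. We have
$$
E_P\big((a\otimes b)w(a'\otimes b')\big)=a\,T_w(b'b)\,a',
\qquad
\|E_Q(w(a^*\otimes1))\|_2=\|T_w^*a\|_2,
$$
and the first assertion follows.

If $N$ had a minimal projection $e$, then (1) would hold with $f=1$ and $v=e$. Finally, $C'\cap N=\bigoplus_je_jNe_j$, where the $e_j$ are the minimal projections of $C$. If (1) holds for this algebra, then $ee_jv\neq0$ for some $j$, and restricting $\psi$ to $ee_jNee_j$ shows that (1) holds for $N$. The same applies with $Q$ in place of $P$.
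\end{proof}

The next step is to find elements all of whose Schmidt coefficients are small.

\begin{lemma}\label{lem:flat}
If $N\subset P\ot Q$ is spread and $\gamma>0$, there is a self-adjoint $y\in N$ with
$$
\|y\|_2=1,\qquad \|y\|_1\geq\tfrac12,\qquad \|T_y\|\leq\gamma.
$$
\end{lemma}

\begin{proof}
Fix an integer $m$. A bounded net which tends strongly to zero tends to zero in norm after multiplication on the right by a compact operator. Hence Lemma \ref{lem:spread} lets us choose unitaries $w_1,\dots,w_m\in N$, one after another, such that
$$
\|T_{w_j}^*T_{w_l}\|\leq m^{-2}\quad\text{and}\quad\|T_{w_j}T_{w_l}^*\|\leq m^{-2}\qquad(j\neq l).
$$
Since $\|T_{w_j}\|\leq1$, the Cotlar--Stein inequality gives $\|\sum_j\epsilon_jT_{w_j}\|\leq2$ for all scalars $\epsilon_j$ of modulus one. Therefore
$$
x=\frac1{\sqrt{2m}}\sum_{j=1}^m(\epsilon_jw_j+\bar\epsilon_jw_j^*)
$$
satisfies $\|T_x\|\leq3/\sqrt m$.

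Now let the $\epsilon_j$ be independent and uniformly distributed on the circle. Then $\mathbb E\,\tau(x^2)=1$. In the expansion of $\mathbb E\,\tau(x^4)$, a term survives only if its four scalars split into two conjugate pairs. There are at most $3(2m)^2$ such terms, so $\mathbb E\,\tau(x^4)\leq3$. H\"older's inequality yields $1\leq(\mathbb E\|x\|_1)^{2/3}\,3^{1/3}$, whence
$$
\mathbb E\|x\|_1>\tfrac12=\mathbb E\big[\tfrac14(1+\|x\|_2^2)\big].
$$
Thus for some choice of the $\epsilon_j$ we have $\|x\|_1\geq\frac14(1+\|x\|_2^2)$. This implies both $\|x\|_1\geq\frac12\|x\|_2$ and $\|x\|_2\geq\frac14$. So $y=x/\|x\|_2$ works as soon as $12/\sqrt m\leq\gamma$.
\end{proof}

\begin{lemma}\label{lem:symmetry}
Let $N\subset P\ot Q$ be spread, let $C\subset N$ be a finite-dimensional abelian subalgebra and let $k\geq1$. There is a self-adjoint unitary $X\in C'\cap N$ with $E_C(X)=0$ and $d_k(X)\geq\frac15$.
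\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be the minimal projections of $C$, and apply Lemma \ref{lem:flat} to $C'\cap N$. As $\gamma\to0$, the resulting unit vectors $y$ tend weakly to zero, because $|\langle y,a\otimes b\rangle|\leq\gamma\|a\|_2\|b\|_2$. We may therefore fix $y$ with
$$
\tfrac12\|E_C(y)\|_1+\sqrt k\,\|T_y\|\leq\tfrac1{20}.
$$
Let $\mu_j$ be a median of the spectral distribution of $ye_j$ in $e_jNe_j$. As $N$ is diffuse, there is a projection $f_j\leq e_j$ in $N$ of trace $\tau(e_j)/2$ which lies between the spectral projections of $ye_j$ for $(\mu_j,\infty)$ and for $[\mu_j,\infty)$. Put
$$
X=\sum_j(2f_j-e_j),\qquad a=\sum_j\mu_je_j.
$$
Then $X$ is a self-adjoint unitary in $C'\cap N$, $E_C(X)=0$ and $X(y-a)=|y-a|$. Hence $\tau(Xy)=\|y-a\|_1$. Since $a=E_C(a-y)+E_C(y)$, we also have
$$
\tfrac12\leq\|y\|_1\leq2\|y-a\|_1+\|E_C(y)\|_1.
$$
Now \eqref{eq:lower} gives $d_k(X)\geq\frac14-\frac1{20}=\frac15$.
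\end{proof}

We can now construct the sequence described in the introduction. It will be important that the conclusion survives a perturbation of fixed size.

\begin{proposition}\label{prop:noshift}
Every spread subalgebra $N\subset P\ot Q$ contains a Rademacher sequence $(X_n)$ with the following property. If $P\subset\tilde P$ and $Q\subset\tilde Q$, and $Y_n\in\tilde P\ot\tilde Q$ are contractions with $\|Y_n-X_n\|_2\leq\frac1{20}$ for all $n$, then no unitary in $\tilde P\ot\tilde Q$ shifts $(Y_n)$.
\end{proposition}

\begin{proof}
Let $X_1\in N$ be any self-adjoint unitary of trace zero. Given $X_1,\dots,X_n$, choose $k_n$ with $d_{k_n}(X_n)\leq1/n$. Let $X_{n+1}$ be the element provided by Lemma \ref{lem:symmetry} for $C=C^*(X_1,\dots,X_n)$ and $k=nk_n$. This defines a Rademacher sequence.

Suppose that $z$ shifts $(Y_n)$, and take $m$ from Lemma \ref{lem:conj} with $\varepsilon=\frac1{20}$. For every $n\geq m$,
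$$
\tfrac15-\tfrac1{20}\leq d_{nk_n}(Y_{n+1})\leq d_{mk_n}(zY_nz^*)\leq d_{k_n}(Y_n)+\tfrac1{20}\leq\tfrac1n+\tfrac2{20}.
$$
This is false when $n>20$.
\end{proof}

By contrast, shifts are easy to adjoin.

\begin{lemma}\label{lem:shift}
Every Rademacher sequence in a II$_1$-factor $M$ is shifted by a unitary in $M^\omega$. If $M$ is an ultraproduct factor, the unitary can be found in $M$.
\end{lemma}

\begin{proof}
The tuples $(X_1,\dots,X_r)$ and $(X_2,\dots,X_{r+1})$ each have $2^r$ joint spectral projections, all of trace $2^{-r}$. So there is a unitary $z_r\in M$ with $z_rX_nz_r^*=X_{n+1}$ for $n\leq r$, and $(z_r)_r\in M^\omega$ shifts the sequence.

If $M=\prod_\omega M_i$, choose bounded lifts $(X_{n,i})_i$ and unitary lifts $(z_{r,i})_i$. Let $r(i)$ be the largest $r\leq i$ such that $\|z_{r,i}X_{n,i}z_{r,i}^*-X_{n+1,i}\|_2<1/r$ for all $n\leq r$, or $1$ if there is none. Then $r(i)\to\infty$ along $\omega$, and $z=(z_{r(i),i})_i$ shifts the sequence.
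\end{proof}

For the rest of this section let $B=L(\Gamma)$, where $\Gamma=SL_3(\mathbb Z)$. This is a nonamenable II$_1$-factor. Since $\Gamma$ has property (T), there are a finite set $S\subset\Gamma$ and $\kappa>0$ such that, in any unitary representation $\pi$, every vector $\xi$ lies within $\kappa^{-1}\max_{s\in S}\|\pi(s)\xi-\xi\|$ of an invariant vector \cite[Chapter 1]{BHV}. We view $\Gamma$ inside $B$ and set $\delta=\kappa/80$. The following consequence is standard.

\begin{lemma}\label{lem:T}
If $\theta,\theta'\colon B\to D$ are embeddings with $\|\theta(s)-\theta'(s)\|_2\leq2\delta$ for all $s\in S$, then $\|\theta(b)-\theta'(b)\|_2\leq\frac1{20}$ for every contraction $b\in B$.
\end{lemma}

\begin{proof}
The representation $\pi(g)\xi=\theta(g)\xi\theta'(g)^*$ on $L^2(D)$ has an invariant vector $\xi$ with $\|\xi-1\|_2\leq\frac1{40}$. By normality, $\theta(b)\xi=\xi\theta'(b)$ for all $b\in B$. Hence $\theta(b)-\theta'(b)=\theta(b)(1-\xi)-(1-\xi)\theta'(b)$.
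\end{proof}

For a tracial algebra $M$, put
$$
\mathcal D(M)=M\ot(M\ot M^{\op}).
$$
We regard this as a tensor product of the \emph{two} algebras $M$ and $M\ot M^{\op}$; the opposite algebra is there to absorb cocycles. An inclusion $M\subset L$ induces an inclusion $\mathcal D(M)\subset\mathcal D(L)$ which respects both sides.

We will use two basic facts from continuous logic: the diagonal inclusion $M\subset M^\omega$ is elementary, and every separable subset of a II$_1$-factor lies in a separable elementary subfactor (see \cite{FHS}). Elementarity plays a role only in Corollary \ref{cor:elementary}.

\begin{proposition}\label{prop:step}
Every separable II$_1$-factor $M\supset B$ has a separable elementary extension $M^+$ with the following property. If $L\supset M^+$ is separable and $\Delta\colon L\to\mathcal D(L)$ is an embedding for which $\Delta(B)$ is spread, then there is $s\in S$ such that $\Delta(s)$ has $\|\cdot\|_2$-distance at least $\delta$ from $\mathcal D(M)$.
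\end{proposition}

\begin{proof}
Fix a countable dense subset $\mathcal Y$ of $\mathcal D(M)^S$. Call $y=(y_s)\in\mathcal Y$ \emph{relevant} if there are a separable algebra $M_y\supset M$ and an embedding $\theta_y\colon B\to\mathcal D(M_y)$ with spread image such that
$$
\|\theta_y(s)-y_s\|_2<\delta\qquad(s\in S).
$$
For each relevant $y$, fix one such pair $(M_y,\theta_y)$. Let $(X^y_n)$ be a Rademacher sequence in $B$ whose image under $\theta_y$ is as in Proposition \ref{prop:noshift}, and let $z_y\in M^\omega$ shift $(X_n^y)$. Take for $M^+$ a separable elementary subfactor of $M^\omega$ which contains $M$ and all the $z_y$.

Let $L$ and $\Delta$ be as in the statement, and suppose that each $\Delta(s)$, $s\in S$, has distance less than $\delta$ from $\mathcal D(M)$. Then some $y\in\mathcal Y$ satisfies $\|\Delta(s)-y_s\|_2<\delta$ for all $s\in S$. The pair $(L,\Delta|_B)$ shows that this $y$ is relevant. To compare that pair with the one we fixed, form the amalgamated free product $\tilde L=L*_MM_y$. Both $\mathcal D(L)$ and $\mathcal D(M_y)$ lie in $\mathcal D(\tilde L)$, where they contain the same copy of $\mathcal D(M)$. Thus $\|\Delta(s)-\theta_y(s)\|_2<2\delta$ for $s\in S$, and Lemma \ref{lem:T} gives
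$$
\|\Delta(X_n^y)-\theta_y(X_n^y)\|_2\leq\tfrac1{20}\qquad(n\geq1).
$$
But the unitary $\Delta(z_y)\in\mathcal D(\tilde L)$ shifts $(\Delta(X^y_n))$, contrary to the choice of $(X_n^y)$.
\end{proof}

It remains to check that crossed products have embeddings of this kind. This is the familiar analysis of the comultiplication, as in \cite{IPV}.

\begin{lemma}\label{lem:comult}
If $M=A\rtimes_cG$ contains $B$ and $A$ is amenable, then there is an embedding $\Delta\colon M\to\mathcal D(M)$ for which $\Delta(B)$ is spread.
\end{lemma}

\begin{proof}
Let $u_g$ be the canonical unitaries, and write $x=\sum_gx_gu_g$, with $x_g=E_A(xu_g^*)$, for the Fourier expansion of $x\in M$. The unitaries $\lambda_g=u_g\otimes(u_g^*)^{\op}$ form a genuine representation of $G$ in $M\ot M^{\op}$, and they are orthonormal. Therefore
$$
\Delta(au_g)=au_g\otimes\lambda_g\qquad(a\in A,\ g\in G)
$$
defines a trace-preserving $*$-homomorphism, which extends to an embedding of $M$.

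No nonzero corner of $B$ is amenable, so $B\not\prec A$. Hence there is a net of unitaries $w_i\in B$ with $\|(w_i)_g\|_2\to0$ for each $g$. For $a\in M$ and $b\in M\ot M^{\op}$, we compute
\begin{align*}
\|T_{\Delta(w_i)}b\|_2^2&=\sum_g\|(w_i)_g\|_2^2\,|\tau(\lambda_gb)|^2,\\
\|T_{\Delta(w_i)}^*a\|_2^2&=\sum_g|\tau((w_i)_gu_ga^*)|^2\leq\sum_g\|(w_i)_g\|_2^2\,\|a_g\|_2^2.
\end{align*}
The families $|\tau(\lambda_gb)|^2$ and $\|a_g\|_2^2$ are summable, and $\|(w_i)_g\|_2\leq1$. So both expressions tend to zero, and Lemma \ref{lem:spread} applies.
\end{proof}

Recall from \cite{FGHS} that every separable tracial algebra embeds into a separable existentially closed II$_1$-factor, and that the tracial completion of an increasing union of existentially closed factors is existentially closed. We now have the first part of Theorem \ref{main}.

\begin{theorem}\label{thm:ec}
Every separable II$_1$-factor $N$ embeds into a separable existentially closed II$_1$-factor which is not isomorphic to any $A\rtimes_cG$ with $A$ amenable.
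\end{theorem}

\begin{proof}
Put $M_0=N\ot B$, and let $M_{n+1}$ be a separable existentially closed factor containing $M_n^+$. The tracial completion $M$ of $\bigcup_nM_n$ is a separable existentially closed II$_1$-factor, and $\bigcup_n\mathcal D(M_n)$ is dense in $\mathcal D(M)$.

If $M\cong A\rtimes_cG$ with $A$ amenable, let $\Delta$ be as in Lemma \ref{lem:comult}. As $S$ is finite, there is $n$ such that every $\Delta(s)$, $s\in S$, has distance less than $\delta$ from $\mathcal D(M_n)$. Since $M\supset M_n^+$, this contradicts Proposition \ref{prop:step}.
\end{proof}

There are uncountably many nonisomorphic factors of this kind, because no separable II$_1$-factor contains all the others \cite{Oz}. The construction can also be carried out within any prescribed first order theory.

\begin{corollary}\label{cor:elementary}
Every separable II$_1$-factor $N$ has a separable elementary extension which is not isomorphic to any $A\rtimes_cG$ with $A$ amenable.
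\end{corollary}

\begin{proof}
Since $\Gamma$ is residually finite, $B$ embeds into $R^\omega\subset N^\omega$. Let $M_0$ be a separable elementary subfactor of $N^\omega$ containing $N$ and $B$, and put $M_{n+1}=M_n^+$. The completed union of this elementary chain is an elementary extension of $N$, and the preceding proof applies to it.
\end{proof}

\section{Free subgroups}

Proposition \ref{prop:step} adjoins exact solutions to infinite systems of equations, and an arbitrary existentially closed factor has no reason to contain these. To rule out a given crossed product we need an obstruction involving finitely many moments.

Let $M=A\rtimes_cG$, where $A$ is arbitrary and $G$ contains $\F_2$. Let $n$ be a power of $2$, choose $g_1,\dots,g_n\in G$ which freely generate a free group, and set $u_j=u_{g_j}$. Every nontrivial reduced word in the $u_j$ has trace zero, so they are free Haar unitaries. Let $O=(O_{kj})$ be a normalized Hadamard matrix, i.e., a real orthogonal $n\times n$ matrix with entries $\pm n^{-1/2}$. For $v$ in any tracial algebra containing $M$, define
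$$
\beta(v)=\sum_{j,k=1}^nO_{kj}\,\tau(vu_jv^*u_k^*).
$$
Inside $M$ we estimate $\beta$ by passing to absolute values of Fourier coefficients, as in Herz's majorization principle.

\begin{lemma}\label{lem:inside}
For every contraction $v\in M$, one has $|\beta(v)|\leq4\sqrt n$.
\end{lemma}

\begin{proof}
Write $v=\sum_gv_gu_g$ and put $h(g)=\|v_g\|_2$, so that $\|h\|_{\ell^2(G)}\leq1$. The $g$-th Fourier coefficients of $vu_j$ and $u_kv$ have $2$-norms $h(gg_j^{-1})$ and $h(g_k^{-1}g)$, respectively. Since $\tau(vu_jv^*u_k^*)=\langle vu_j,u_kv\rangle$, we get
$$
|\beta(v)|\leq\frac1{\sqrt n}\sum_{g\in G}\Big(\sum_jh(gg_j^{-1})\Big)\Big(\sum_kh(g_k^{-1}g)\Big).
$$
Left and right convolution by the sum of $n\geq2$ free generators have norm $2\sqrt{n-1}$ on $\ell^2(G)$ \cite{AO}. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

In an extension of $M$, the same expression can be of order $n$.

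\begin{lemma}\label{lem:outside}
There is an absolute constant $\alpha>0$ such that some tracial algebra containing $M$ has a unitary $v$ with $\beta(v)\geq\alpha n-\sqrt n$.
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of the semicircle law on $[-2,2]$, and put $f=\exp(2\pi iF)$. If $s$ is a standard semicircular element, then $f(s)$ is a Haar unitary which generates $W^*(s)$. Expand $f=\sum_{m\geq1}f_mp_m$ in the orthonormal polynomials of the semicircle law, where $p_1(t)=t$. Then $\sum_m|f_m|^2=1$, and
$$
\operatorname{Im}f_1=\int_0^1F^{-1}(t)\sin(2\pi t)\,dt<0.
$$
Set $\alpha=|f_1|^2>0$.

We use Voiculescu's free Gaussian functor \cite[Section 2.6]{VDN}. It provides semicircular elements $s(\xi)$, $\xi\in\mathbb R^n$, depending linearly on $\xi$, such that $s(e_1),\dots,s(e_n)$ are free. The algebra they generate has a trace-preserving automorphism $\sigma$ with $\sigma(s(\xi))=s(O\xi)$. For a unit vector $\xi$, the element $p_m(s(\xi))$ corresponds to $\xi^{\otimes m}$ in the full Fock space.

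Identify this algebra with $K=W^*(u_1,\dots,u_n)$ by $f(s(e_j))\mapsto u_j$. Then
$$
\tau(\sigma(u_j)u_k^*)=\sum_{m\geq1}|f_m|^2\langle Oe_j,e_k\rangle^m=\sum_{m\geq1}|f_m|^2O_{kj}^m.
$$
The algebra $M*_K(K\rtimes_\sigma\mathbb Z)$ contains a unitary $v$ implementing $\sigma$ on $K$, and
$$
\beta(v)=\sum_{m\geq1}|f_m|^2\sum_{j,k}O_{kj}^{m+1}\geq\alpha n-n^2\cdot n^{-3/2}.\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:free}
If $G$ contains $\F_2$, then $A\rtimes_cG$ is not existentially closed.
\end{theorem}

\begin{proof}
Choose $n>25/\alpha^2$, and let $v$ be as in Lemma \ref{lem:outside}, so that $\beta(v)>4\sqrt n$. The bound in Lemma \ref{lem:inside} passes to contractions in $M^\omega$. Hence the diagonal embedding of $M$ into $M^\omega$ does not extend to $W^*(M,v)$.
\end{proof}

\begin{corollary}
If $L(G)$ is an existentially closed II$_1$-factor, then $G$ is nonamenable and does not contain $\F_2$. In particular, $G$ is neither linear nor an existentially closed group.
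\end{corollary}

\begin{proof}
Applying the definition to $L(G)\ot N$ shows that every separable $N$ embeds into $L(G)^\omega$. If $G$ were amenable, then $L(G)\cong R$, and this would contradict \cite{JNVWY}. Theorem \ref{thm:free} excludes $\F_2$. Nonamenable linear groups contain $\F_2$ by the Tits alternative, and existentially closed groups contain every finitely generated group with solvable word problem \cite{Ne}.
\end{proof}

\section{Tensor products of ultraproducts}

An ultraproduct factor already contains all the shifts, so here Proposition \ref{prop:noshift} can be used without property (T).

\begin{proposition}\label{prop:ultra}
If an ultraproduct factor $N$ is a subalgebra of $P\ot Q$, then $N\prec P$ or $N\prec Q$.
\end{proposition}

\begin{proof}
Otherwise Proposition \ref{prop:noshift} gives a Rademacher sequence in $N$ which no unitary in $P\ot Q$ shifts. This contradicts Lemma \ref{lem:shift}.
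\end{proof}

Write $P^t$ for the amplification of a II$_1$-factor $P$ by $t>0$, and recall that $(P\ot Q)^t\cong P^t\ot Q\cong P\ot Q^t$. We obtain an analogue of Euclid's lemma. Finite factors are allowed to be matrix algebras, including $\C$.

\begin{proposition}\label{prop:euclid}
Let $N$ be an ultraproduct factor, let $K$ be a finite factor, and suppose that $N\ot K\cong P_1\ot\cdots\ot P_n$ for some II$_1$-factors $P_i$, where $n\geq2$. Then there are an index $j$, a number $t>0$ and a finite factor $C$ such that
$$
P_j^t\cong N\ot C\qquad\text{and}\qquad K\cong C\ot\Big(\bigotimes_{i\neq j}P_i\Big)^{1/t}.
$$
\end{proposition}

\begin{proof}
For $n=2$, combine Proposition \ref{prop:ultra} with Lemma \ref{lem:split} in the appendix. For $n>2$, apply this case to $P_1$ and $P_2\ot\cdots\ot P_n$. Either the conclusion holds with $j=1$, or there are $s>0$ and a finite factor $K_1$ with
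$$
N\ot K_1\cong P_2^s\ot P_3\ot\cdots\ot P_n,\qquad K\cong K_1\ot P_1^{1/s}.
$$
In the second case, apply the inductive hypothesis to the first isomorphism, obtaining $j\geq2$, a number $t'$ and a factor $C$. Substituting the resulting expression for $K_1$ into the second isomorphism gives the conclusion, with $t=st'$ if $j=2$ and $t=t'$ otherwise.
\end{proof}

Taking $K=\C$ recovers the primeness of ultraproduct factors. Here is the last part of Theorem \ref{main}.

\begin{theorem}\label{thm:upf}
Let $N_1,\dots,N_m$ be ultraproduct factors and $P_1,\dots,P_n$ be prime II$_1$-factors. If
$$
N_1\ot\cdots\ot N_m\cong P_1\ot\cdots\ot P_n,
$$
then $m=n$ and, after reordering, $N_i\cong P_i^{t_i}$ for some positive numbers with $t_1\cdots t_n=1$.
\end{theorem}

\begin{proof}
If $m=1$ or $n=1$, this follows from primeness. Otherwise apply Proposition \ref{prop:euclid} with $N=N_1$. Since $P_j^t$ is prime, $C=M_r(\C)$ for some $r$. Thus
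$$
N_1\cong P_j^{t/r},\qquad N_2\ot\cdots\ot N_m\cong\Big(\bigotimes_{i\neq j}P_i\Big)^{r/t}.
$$
Absorb the amplification $r/t$ into one of the remaining $P_i$, which stays prime, and use induction on $m$.
\end{proof}

Amplification commutes with ultrapowers, and factors with isomorphic ultrapowers are elementarily equivalent. This gives the answer to \cite[Problem 49]{KE}.

\begin{corollary}
Let $N_1,N_2,M_1,M_2$ be II$_1$-factors. Then $N_1^\omega\ot N_2^\omega\cong M_1^\omega\ot M_2^\omega$ if and only if, after possibly exchanging $M_1$ and $M_2$, there is $t>0$ such that
$$
N_1^\omega\cong(M_1^t)^\omega\qquad\text{and}\qquad N_2^\omega\cong(M_2^{1/t})^\omega.
$$
In this case $N_1$ is elementarily equivalent to $M_1^t$, and $N_2$ to $M_2^{1/t}$. If $M_1$ and $M_2$ are separable McDuff factors, one can take $t=1$.
\end{corollary}

\section*{Appendix}

The following lemma is essentially \cite[Proposition 12]{OP}, specialized to a subalgebra which is itself a tensor factor. We give the argument to make clear that separability is not used.

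\begin{lemma}\label{lem:split}
Suppose that $D=N\ot K=P\ot Q$, where $N,P,Q$ are II$_1$-factors and $K$ is a finite factor. If $N\prec P$, then there are $t>0$ and a finite factor $C$ such that $P^t\cong N\ot C$ and $K\cong C\ot Q^{1/t}$.
\end{lemma}

\begin{proof}
Take $e,f,\psi,v$ as in condition (1) of Popa's theorem, and put $C_0=\psi(eNe)'\cap fPf$. Then
$$
v^*v\in\psi(eNe)'\cap fDf=C_0\ot Q.
$$
The center-valued trace of $v^*v$ in this algebra dominates $rp$, for some $0<r\leq1$ and some nonzero central projection $p\in C_0$. Choose a projection $q\in Q$ of trace $r$. Then $p\otimes q$ is subequivalent to $v^*v$ in $C_0\ot Q$. Multiplying $v$ on the right by a partial isometry from this algebra, we may assume that $v^*v=p\otimes q$. The relation $xv=v\psi(x)$ is unaffected, so $vv^*$ commutes with $eNe$ and has the form $e\otimes e'$ for a projection $e'\in K$.

Conjugation by $v^*$ is now an isomorphism
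$$
eNe\ot e'Ke'\longrightarrow pPp\ot qQq
$$
which sends $x\otimes e'$ to $\psi(x)p\otimes q$. Passing to relative commutants, it sends $e\otimes e'Ke'$ onto $C\ot qQq$, where $C=C_0p$. It follows that $C$ is a factor, and that the commuting factors $\psi(eNe)p$ and $C$ generate $pPp$. Commuting subfactors of a finite factor generate their tensor product, so
$$
pPp\cong eNe\ot C,\qquad e'Ke'\cong C\ot qQq.
$$
Since $\tau(e)\tau(e')=\tau(p)\tau(q)$, amplifying gives the assertion with $t=\tau(p)/\tau(e)$.
\end{proof}

\begin{thebibliography}{JNVWY}

\bibitem[AO]{AO} C.A. Akemann and P.A. Ostrand, \emph{Computing norms in group C$^*$-algebras}, Amer. J. Math. 98 (1976), 1015--1047.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[Bo]{Bo} R. Boutonnet, \emph{W$^*$-superrigidity of mixing Gaussian actions of rigid groups}, Adv. Math. 244 (2013), 69--90.

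\bibitem[Br-Oz]{BO} N.P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem[CDI]{CDI} I. Chifan, D. Drimbe and A. Ioana, \emph{Tensor product indecomposability results for existentially closed factors}, arXiv:2208.00259.

\bibitem[Co1]{Co1} A. Connes, \emph{Sur la classification des facteurs de type II}, C. R. Acad. Sci. Paris S\'er. A-B 281 (1975), A13--A15.

\bibitem[Co2]{Co2} A. Connes, \emph{A factor of type II$_1$ with countable fundamental group}, J. Operator Theory 4 (1980), 151--153.

\bibitem[FGHS]{FGHS} I. Farah, I. Goldbring, B. Hart and D. Sherman, \emph{Existentially closed II$_1$ factors}, Fund. Math. 233 (2016), 173--196.

\bibitem[FHS]{FHS} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. 201 (2014), 477--505.

\bibitem[Io]{Io} A. Ioana, \emph{W$^*$-superrigidity for Bernoulli actions of property (T) groups}, J. Amer. Math. Soc. 24 (2011), 1175--1226.

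\bibitem[IPV]{IPV} A. Ioana, S. Popa and S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. 178 (2013), 231--286.

\bibitem[IT]{IT} A. Ioana and H. Tan, \emph{Existential closedness and the structure of bimodules of II$_1$ factors}, J. Funct. Anal. 286 (2024), 110264.

\bibitem[JNVWY]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{MIP$^*$=RE}, arXiv:2001.04383.

\bibitem[KE]{KE} S. Kunnawalkam Elayavalli, \emph{50 open problems: ultraproduct II$_1$ factors}, arXiv:2511.20377.

\bibitem[Ma]{Ma} M. Ma, \emph{Embeddings of ultraproducts into group von Neumann algebras}, arXiv:2611.04926.

\bibitem[Ne]{Ne} B.H. Neumann, \emph{The isomorphism problem for algebraically closed groups}, in Word Problems, North-Holland, 1973, 553--562.

\bibitem[Oz]{Oz} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. 132 (2004), 487--490.

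\bibitem[OP]{OP} N. Ozawa and S. Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. 156 (2004), 223--234.

\bibitem[Po1]{Po1} S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory 9 (1983), 253--268.

\bibitem[Po2]{Po2} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. 165 (2006), 369--408.

\bibitem[VDN]{VDN} D.V. Voiculescu, K.J. Dykema and A. Nica, \emph{Free random variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
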